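# Kernel Functions of Types $A_2$ and $A_3$ and the Razamat–Zafrir Transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kernel identities for elliptic difference operators are used to prove the transformations of elliptic hypergeometric integrals predicted by the Razamat–Zafrir dualities for $SU(3)$ with nine flavors and $SU(4)$ with eight flavors. As applications, complete eigenfunction expansions of the kernels are obtained, and a symmetric three-point function of type $A_3$ is constructed.

**Contents.** 1. Introduction. 2. Transformations of Razamat–Zafrir type. 3. Derivation of kernel identities. 4. Passage to formal power series. 5. Application to eigenfunction expansions. A. Comparison with the gauge theory.

## 1 Introduction

Let $S(x,y,z)$ be a function of three sets of variables, symmetric in $x$ and $y$, and let $K_z$ be the integral operator with kernel $S(\cdot,\cdot,z)$. Suppose that
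$$D_xS(x,y,z)=D_yS(x,y,z)$$
for a difference operator $D$ which is symmetric for the measure of integration. Then every $K_z$ commutes with $D$, and one may hope that the $K_z$ commute with one another. When $S$ is a product of elliptic gamma functions, this is a transformation formula for elliptic hypergeometric integrals. Such formulas express the equality of superconformal indices of dual gauge theories [1, 12].

In this paper we consider two kernels of this kind, of type $A_2$ and of type $A_3$. They come from the work of Razamat and Zafrir [10] on compactifications of the minimal six-dimensional superconformal theories. That work conjectures dualities for $SU(3)$ gauge theory with nine flavors and $SU(4)$ gauge theory with eight flavors, relating different pants decompositions of a surface. Razamat [9] derived difference operators from these dualities and proposed kernel identities for them. Ruijsenaars [11] proved the kernel identities and discussed their Hilbert space interpretation. To our knowledge, the integral transformations themselves have been checked only in series expansions. They are not among the index identities of [7] or of the recent paper [3]. We prove both for all $|p|,|q|<1$.

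Our starting point is the method of Komori, Noumi and Shiraishi [4]. Shifts turn a balanced product of gamma functions into products of theta functions, so a kernel identity reduces to consequences of the Riemann relation. The kernel identity then forces an eigenfunction expansion. That such expansions should explain dualities of indices goes back to Gaiotto, Rastelli and Razamat [2]. The closest rigorous precedent is the proof by Rains and Rosengren [8] that the $Q$-operators of the Ruijsenaars model commute, which uses the perturbative eigenfunctions of [5].

In the Ruijsenaars model the trigonometric limit is diagonalized by Macdonald polynomials with distinct eigenvalues. Here the leading operator has eigenspaces of unbounded dimension. The new step is to construct a cyclic vector in each of them; in type $A_3$ this uses the first elliptic correction.

The results are formulated in Section 2, and the kernel identities are derived in Section 3. In Section 4 we determine the commutant of the difference operators and prove the transformations. Section 5 contains the applications, and Appendix A translates the results into the language of gauge theory.

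## 2 Transformations of Razamat–Zafrir type

### 2.1 Gamma functions and difference operators

Throughout, $(N,k)=(3,3)$ in type $A_2$ and $(N,k)=(4,2)$ in type $A_3$. For $0<|\varepsilon|,|\eta|<1$ we set
$$p=\varepsilon^N,\qquad q=\eta^N,\qquad c=\varepsilon\eta,$$
so that the *balancing condition* $c^N=pq$ holds. The functions
$$\theta(u)=\theta(u;p)=(u;p)_\infty(p/u;p)_\infty,\qquad \Gamma(u)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/u}{1-p^iq^ju}$$
satisfy
$$\theta(pu)=\theta(1/u)=-u^{-1}\theta(u),\qquad \Gamma(qu)=\theta(u)\Gamma(u),\qquad \frac1{\Gamma(u)\Gamma(1/u)}=\theta(u;p)\,\theta(1/u;q).$$

Let $X_n=\{x\in(\mathbb C^*)^n: x_1\cdots x_n=1\}$, and let $\mathbb T_n\subset X_n$ be the compact torus, with normalized Haar measure $dw$. For $x,y\in X_N$ and $z\in X_k$ we define
$$S(x,y,z)=\prod_{i,j=1}^N\prod_{m=1}^k\Gamma(c\,x_iy_jz_m).$$
On $\mathbb T_N$ we use the measure and the symmetric bilinear form
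$$d\mu(w)=\frac{(p;p)_\infty^{N-1}(q;q)_\infty^{N-1}}{N!}\,\frac{dw}{\prod_{i\ne j}\Gamma(w_i/w_j)},\qquad \langle f,g\rangle=\int f(w)g(w^{-1})\,d\mu(w).$$
The integral to be studied is
$$I(x,z;y,z')=\int_{\mathbb T_N}S(x,w,z)\,S(y,w^{-1},z')\,d\mu(w)\qquad(x,y\in\mathbb T_N,\ z,z'\in\mathbb T_k).$$
In terms of $(K_zf)(x)=\langle S(x,\cdot,z),f\rangle$, it is the kernel of $K_zK_{z'}$.

Let $Q=\{\nu\in\mathbb Z^{N-1}:\sum\nu_i=0\}$. Put $\beta=(2,-2)$ if $N=3$ and $\beta=(2,-1,-1)$ if $N=4$, and let $L\subset Q$ be spanned by the permutations of $\beta$. For $u=(u_1,\dots,u_{N-1})$ we set
$$R_0(u)=\sum_{\nu\in L}p^{|\nu|^2/|\beta|^2}u^\nu,\qquad R_1(u)=\sum_{\nu\in Q\setminus L}p^{(|\nu|^2-2)/|\beta|^2}u^\nu,$$
where $|\cdot|$ is the Euclidean norm. All exponents of $p$ are nonnegative integers. Each $R=R_0,R_1$ is symmetric and homogeneous of degree $0$. Since $|\nu+\beta|^2-|\nu|^2=(\nu_1+1)|\beta|^2$, it also satisfies
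$$R(u^{-1})=R(u),\qquad R(pu_1,u_2,\dots)=p^{-1}u^{-\beta}R(u).\tag{2.1}$$

Write $x_{\hat\imath}$ for $x$ with $x_i$ omitted, and define $\tau_i:X_N\to X_N$ by $(\tau_ix)_j=\eta^{-1}q^{\delta_{ij}}x_j$. The difference operators are
$$(D_af)(x)=\sum_{i=1}^N\frac{R_a(x_{\hat\imath})}{\prod_{j\ne i}\theta(x_i/x_j)}\,f(\tau_ix)\qquad(a=0,1).$$

When $0<\varepsilon,\eta<1$, the measure $d\mu$ is positive. We then denote by $\mathcal H$ the space of symmetric functions in $L^2(\mathbb T_N,d\mu)$.

### 2.2 Transformations of type $A_2$

Here $S(x,y,z)$ is symmetric in all three arguments.

**Theorem 2.1.** *Let $N=3$. The integral $I(x,z;y,z')$ is invariant under all permutations of $x,y,z,z'\in\mathbb T_3$.*

Only the permutations preserving the partition $\{x,z\},\{y,z'\}$ are visible in the definition. The remaining ones express the duality conjectured in [10].

More generally, let $G$ be a connected trivalent graph with $g$ independent cycles and $n$ external legs; loops are allowed. Attach a factor $S$ to each vertex and variables $x^{(1)},\dots,x^{(n)}\in\mathbb T_3$ to the legs. Attach $w$ and $w^{-1}$ to the two ends of each internal edge, and integrate with respect to $d\mu(w)$. Denote the result by $I_G$.

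**Theorem 2.2.** *Let $N=3$.*

1. *The integral $I_G$ depends only on $g$ and $n$, and it is symmetric in the legs.*

2. *If $0<\varepsilon,\eta<1$, there are an orthonormal basis $\{\psi_m\}$ of $\mathcal H$ and numbers $c_m>0$ such that, in the $L^2$ sense,*
$$S(x,y,z)=\sum_mc_m\psi_m(x)\psi_m(y)\psi_m(z),\qquad I_G=\sum_mc_m^{2g-2+n}\prod_{a=1}^n\psi_m(x^{(a)}).$$

3. *Each $\psi_m$ extends holomorphically to $\{x\in X_3:|x_i|<1/c\}$. It is an eigenfunction of $D_0$, $D_1$ and of the two operators obtained from them by exchanging $\varepsilon$ and $\eta$.*

### 2.3 Transformations of type $A_3$

For $N=4$ we write $d$ in place of $z=(d,d^{-1})$, and put
$$d\otimes e=(de,\ d/e,\ e/d,\ 1/de)\in X_4 .$$

**Theorem 2.3.** *Let $N=4$.*

1. *We have $I(x,d;y,e)=I(x,e;y,d)$.*

2. *The integral $I(x,d_1;\,d_2\otimes d_3,\,d_4)$ is symmetric in $d_1,d_2,d_3,d_4$.*

3. *If $0<\varepsilon,\eta<1$, there are an orthonormal basis $\{\psi_m\}$ of $\mathcal H$ and functions $\kappa_m(d)$, none identically zero, such that $S(x,y,d)=\sum_m\kappa_m(d)\psi_m(x)\psi_m(y)$ in the $L^2$ sense.*

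Statement (1) is the duality of [10] for $SU(4)$. For general surfaces, the construction of [10] gauges a symmetry which is expected to appear only at strong coupling. The next theorem exhibits such a third $SU(4)$ symmetry in the index. Let $\Lambda$ be the ring of symmetric Laurent polynomials on $X_N$.

**Theorem 2.4.** *Let $N=4$, and let $\eta\in(0,1)$ be transcendental. There is a unique $T(x,y,z)\in\Lambda^{\otimes3}[[\varepsilon]]$ such that*
$$D_{a,x}T=D_{a,y}T=D_{a,z}T\quad(a=0,1),\qquad T(x,y,d\otimes e)=I(x,d;y,e).$$
*It is symmetric in $x,y,z$, and $\langle T(x,z,\cdot),T(y,z',\cdot)\rangle$ is symmetric in $x,y,z,z'$.*

This last theorem concerns formal series; we do not prove that $T$ converges.

## 3 Derivation of kernel identities

### 3.1 Key identities

We call a holomorphic function $f$ on $\mathbb C^*$ a *theta function of degree $n>0$* if $f(pu)=Cu^{-n}f(u)$ for a constant $C\neq0$. For fixed $C$ these functions form a space of dimension $n$. A nonzero one has exactly $n$ zeros modulo $p^{\mathbb Z}$. We need two forms of the Riemann relation.

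**Lemma 3.1.**

1. *If $\rho$ is holomorphic and $\rho(\xi^{-1})=\rho(\xi)=p\xi^2\rho(p\xi)$, then*
$$\theta(ab)\rho(\xi)=\rho(b)\frac{\theta(a\xi)\theta(a/\xi)}{\theta(a/b)}+\rho(a)\frac{\theta(b\xi)\theta(b/\xi)}{\theta(b/a)}.$$

2. *If $r$ and $r'$ are holomorphic solutions of $r(pu)=t\,r(u)/pu^2$, there is a constant $C$ such that*
$$r(u)r'(v)-r'(u)r(v)=Cu^{-1}\theta(u/v)\theta(uv/t).$$

*Proof.* In (1), both sides are theta functions of degree $2$ in $\xi$ with the same multiplier, and they agree at $\xi=a^{\pm1},b^{\pm1}$. In (2), the left side and the nonzero function $u^{-1}\theta(u/v)\theta(uv/t)$ both lie in the exterior square of a two-dimensional space. ∎

**Proposition 3.2.** *For $a=0,1$ we have $D_{a,x}S(x,y,z)=D_{a,y}S(x,y,z)$.*

Identities of this form are due to Razamat [9] and Ruijsenaars [11]. We include a proof, since we need both operators in the present normalization.

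Since $c/\eta=\varepsilon$, we have
$$S(\tau_ix,y,z)=\prod_{j,l,m}\Gamma(\varepsilon x_jy_lz_m)\cdot\prod_{l,m}\theta(\varepsilon x_iy_lz_m).$$
The first factor is symmetric in $x$ and $y$. For $R=R_a$ put
$$\Phi(x;y)=\sum_{i=1}^N\frac{R(x_{\hat\imath})}{\prod_{j\ne i}\theta(x_i/x_j)}\prod_{l=1}^N\prod_{m=1}^k\theta(\varepsilon x_iy_lz_m).$$
We must show that $\Psi=\Phi(x;y)-\Phi(y;x)$ vanishes. Note that $\Psi$ is symmetric in the components of each of $x,y,z$. Variables that are not specialized are taken to be generic.

### 3.2 Case of type $A_2$

Under $(z_2,z_3)\to(pz_2,z_3/p)$, every term of $\Psi$ is multiplied by $(z_3/pz_2)^3$. Thus, if one component of $z$ is fixed, $\Psi$ is a theta function of degree $6$ in either of the others.

Put $\zeta_{il}=1/\varepsilon x_iy_l$. We claim that $\Psi=0$ when $z_1=\zeta_{11}$ and $z_2=\zeta_{il}$ with $(i,l)\ne(1,1)$. By symmetry it suffices to consider $\zeta_{22}$ and $\zeta_{21}$.

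If $z_2=\zeta_{22}$, then $\varepsilon x_3y_3z_3=p$, and all six terms vanish.

If $z_2=\zeta_{21}$, then $z_3=\varepsilon^2y_1^2/x_3$. Set
$$a=y_2/y_1,\quad b=y_3/y_1,\quad \xi=x_1/x_2,\quad \rho(\xi)=R(\xi,1),$$
$$M=\theta(a)\theta(b)\prod_{j=1,2}\theta(ax_3/x_j)\theta(bx_3/x_j).$$
In $\Phi(x;y)$ only the third term survives, and it equals $M\theta(ab)\rho(\xi)$. In $\Phi(y;x)$ the first term vanishes, and the other two are
$$M\rho(b)\frac{\theta(a\xi)\theta(a/\xi)}{\theta(a/b)},\qquad M\rho(a)\frac{\theta(b\xi)\theta(b/\xi)}{\theta(b/a)}.$$
The claim follows from Lemma 3.1(1).

For $z_1=\zeta_{11}$ we have found eight zeros in $z_2$, so $\Psi$ vanishes identically in $z_2$. By symmetry $\Psi$ has the nine zeros $z_1=\zeta_{il}$, and hence $\Psi=0$. ∎

### 3.3 Case of type $A_3$

This time we regard $\Psi$ as a function of $y$. Under $(y_1,y_2)\to(py_1,y_2/p)$, each term of $\Phi(x;y)$ is multiplied by $(y_2/py_1)^2$.

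The same holds for $\Phi(y;x)$. Indeed, start from a point of $X_4$ and replace a single $y_j$ by $py_j$. By (2.1), the $l$th term is multiplied by $-y_j^{-2}y_l^{-2}$ if $l\ne j$, and by $-p^{-2}y_j^{-4}$ if $l=j$. Dividing the factor for $j=1$ at $y$ by the factor for $j=2$ at $(py_1,y_2/p,y_3,y_4)$ gives $(y_2/py_1)^2$ for every $l$.

Being symmetric, $\Phi(y;x)$ has no simple pole along $y_l=y_j$. By quasi-periodicity it has no poles at all. Thus, if two components of $y$ are fixed, $\Psi$ is a theta function of degree $4$ in either of the others.

Put $\pi_i=1/\varepsilon dx_i$, so that $\pi_1\pi_2\pi_3\pi_4=1/pd^4$. Take $y_1=\pi_1$ and $y_2=\pi_2$.

- If $y_3=d^2\pi_3$, then $\varepsilon x_4y_4/d=p$, and all eight terms vanish.
- If $y_3=\pi_3$, then $y_4=pd^4\pi_4$, and only the fourth term of each sum survives. Since $R(y_1,y_2,y_3)=R(x_1,x_2,x_3)$ by (2.1), both terms are equal to
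$$R(x_1,x_2,x_3)\,\theta(d^{-2})\theta(d^{-4})\prod_{j=1}^3\theta(x_4/d^2x_j).$$

Using the symmetries $x_3\leftrightarrow x_4$ and $y_3\leftrightarrow y_4$, we obtain the six zeros $y_3=\pi_i,\ d^2\pi_i,\ pd^4\pi_i$ $(i=3,4)$. Hence $\Psi=0$ whenever $y_1=\pi_1$ and $y_2=\pi_2$.

Next take $y_1=\pi_1$ and fix $y_3$. As a function of $y_2$, $\Psi$ has six zeros, given by $y_2=\pi_i$ or $y_4=\pi_i$ $(i=2,3,4)$. So it vanishes. Finally, as a function of $y_1$ with $y_2,y_3$ fixed, $\Psi$ has eight zeros, given by $y_1=\pi_i$ or $y_4=\pi_i$. Hence $\Psi=0$, and Proposition 3.2 is proved. ∎

### 3.4 Commutativity and symmetry

**Proposition 3.3.**

1. *The operators $D_0$ and $D_1$ commute.*

2. *For $f,g\in\Lambda$ we have $\langle D_af,g\rangle=\langle f,D_ag\rangle$.*

*Proof.* (1) The coefficients are homogeneous of degree $0$, so $\tau_i$ acts on them as $x_i\to qx_i$. The coefficient of $\tau_i^2$ in the commutator vanishes because $R_a(x_{\hat\imath})$ does not involve $x_i$.

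For the coefficient of $\tau_1\tau_2$, apply Lemma 3.1(2) to $r(u)=R_0(u,x_3,\dots)$ and $r'(u)=R_1(u,x_3,\dots)$. Here $t=x_3^2$ if $N=3$ and $t=x_3x_4$ if $N=4$. Up to a factor symmetric in $x_1,x_2$, the coefficient is
$$\frac{r(x_2)r'(qx_1)-r'(x_2)r(qx_1)}{\theta(x_1/x_2)\theta(x_2/qx_1)}+(1\leftrightarrow2)=\frac{C\,\theta(qx_1x_2/t)}{x_2\theta(x_1/x_2)}+(1\leftrightarrow2).$$
This vanishes, since $x_2\theta(x_1/x_2)$ is antisymmetric.

(2) The $i$th coefficient of $D_a$, multiplied by the density of $d\mu$, is a constant multiple of
$$B_i(w)=R_a(w_{\hat\imath})\prod_{j\ne i}\theta(w_j/w_i;q)\prod_{\substack{j,l\ne i\\ j\ne l}}\Gamma(w_j/w_l)^{-1}.$$
This function is holomorphic on $X_N$. It is invariant under the involution $w\mapsto(\tau_iw)^{-1}$, by (2.1) and $\theta(q/u;q)=\theta(u;q)$. This involution takes $f(\tau_iw)g(w^{-1})$ to $f(w^{-1})g(\tau_iw)$, and the contour can be moved back to $\mathbb T_N$ by Cauchy's theorem. ∎

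## 4 Passage to formal power series

In this section $\eta\in(0,1)$ is transcendental, and we expand in $\varepsilon$. Put $\mathcal O=\mathbb C[[\varepsilon]]$ and $V=\Lambda[[\varepsilon]]$.

The Taylor coefficients of $S$ are Laurent polynomials, so $K_z$ acts on $V$. The operators $D_a$ are power series in $p$. Their coefficients preserve $\Lambda$, since the poles along $x_i=x_j$ cancel by symmetry. Taking Taylor coefficients in Propositions 3.2 and 3.3, we obtain
$$[D_0,D_1]=0,\qquad [K_z,D_a]=0\quad\text{on }V.\tag{4.1}$$

### 4.1 $q$-Whittaker polynomials

Let $P_\lambda=P_\lambda(x;q,0)$ be the Macdonald polynomials at $t=0$, extended to dominant $\lambda\in\mathbb Z^N$ by powers of $x_1\cdots x_N$. We use the following facts [6, Chapter VI].

- They are unitriangular in the monomial basis, with coefficients in $\mathbb Z[q]$.
- They reduce to the Schur functions $s_\lambda$ at $q=0$.
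- They are orthogonal for the weight $\prod_{i\ne j}(w_i/w_j;q)_\infty$, which is proportional to the density of $d\mu$ at $\varepsilon=0$.
- They satisfy $\sum_i\prod_{j\ne i}(1-x_i/x_j)^{-1}T_{q,x_i}P_\lambda=q^{\lambda_N}P_\lambda$, where $T_{q,x_i}$ replaces $x_i$ by $qx_i$.

The $P_\lambda$ with $\lambda_N=0$ form a basis of $\Lambda$. Let $\Lambda_\ell$ be the span of those with $\sum\lambda_i=\ell$.

Let $g=\sum g_\nu x^\nu$ be a Laurent polynomial of degree $0$ which is symmetric in $x_1,\dots,x_{N-1}$. Write $g^{(i)}$ for its image under $x_i\leftrightarrow x_N$, and set
$$O_g=\sum_{i=1}^Ng^{(i)}\prod_{j\ne i}(1-x_i/x_j)^{-1}\,T_{q,x_i}.$$
On $\Lambda_\ell$, represented by homogeneous polynomials of degree $\ell$, we have
$$D_0=\eta^{-\ell}\bigl(1+p\,O_{g_0}+O(p^2)\bigr),\qquad D_1=\eta^{-\ell}\bigl(O_{g_1}+O(p)\bigr),\tag{4.2}$$
where
$$g_0=\sum_\gamma x^\gamma+\sum_{j<N}\Bigl(\frac{x_j}{x_N}+\frac{x_N}{x_j}\Bigr),\qquad g_1=\sum_{\substack{i,j<N\\ i\ne j}}\frac{x_i}{x_j}.$$
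Here $\gamma$ runs over the distinct permutations of $\pm\beta$, acting on the first $N-1$ variables. Let $H_a:\Lambda_\ell\to\Lambda_\ell$ be $O_{g_a}$ followed by the projection along the other summands $\Lambda_{\ell'}$.

**Lemma 4.1.** *The only subspace of $\Lambda_\ell$ which contains $P_{(\ell)}$ and is stable under $H_0,H_1$ is $\Lambda_\ell$ itself.*

*Proof.* The matrices of $H_0,H_1$ in the basis $P_\lambda$ have entries in $\mathbb Z[q]$. The assertion amounts to the nonvanishing of some minor built from them. Since $q$ is transcendental, it suffices to prove it at $q=0$.

At $q=0$ the operator $T_{q,x_i}$ sets $x_i=0$. For $\lambda_N=0$, the Weyl character formula then gives
$$O_gs_\lambda=\sum_{\sigma\in\mathfrak S_N}\sigma\Bigl(\frac{g\,x^\lambda}{\prod_{i<j}(1-x_j/x_i)}\Bigr)=\sum_\nu g_\nu\,s_{\lambda+\nu}.$$
Here $s_\alpha$ is defined for all $\alpha\in\mathbb Z^N$ as a ratio of alternants. It is either $0$ or $\pm s_\mu$ with $\mu$ dominant and $\mu_1\ge\alpha_1$. The projection keeps the terms with $\mu_N=0$.

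Let $M$ be a stable subspace containing $s_{(\ell)}$. We show $s_\mu\in M$ by descending induction on $\mu_1$. Suppose that $M$ contains all basis vectors with first part larger than $h$, where $h<\ell$, and let $\mu_1=h$.

If $\mu_3>0$, then $N=4$. Take $\lambda=\mu+(2,-1,-1,0)$. The only exponent of $g_0$ with $\nu_1\le-2$ is $(-2,1,1,0)$. Hence $H_0s_\lambda\in s_\mu+M$, and $s_\mu\in M$.

If $\mu_3=0$, then $\mu_2>0$. Take $\lambda=\mu+(1,-1,0,\dots)$. Modulo $M$, the vector $H_1s_\lambda$ equals $s_\mu$ when $N=3$, and $s_\mu+s_{(h,\mu_2-1,1,0)}$ when $N=4$. The extra term is zero if $\mu_2=1$, and otherwise it lies in $M$ by the previous case. ∎

### 4.2 The commutant

**Proposition 4.2.** *There is an automorphism $U=1+O(p)$ of $V$ with the following properties, where $V_\ell=U(\Lambda_\ell[[\varepsilon]])$ and $v_\ell=UP_{(\ell)}$.*

1. *Every $\mathcal O$-linear operator commuting with $D_0$ preserves each $V_\ell$.*

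2. *Let $\mathcal A_\ell$ be the commutative $\mathcal O$-algebra of operators on $V_\ell$ generated by $D_1$ and $p^{-1}(D_0-\eta^{-\ell})$. The map $a\mapsto av_\ell$ is a bijection $\mathcal A_\ell\to V_\ell$.*

3. *Every $\mathcal O$-linear operator commuting with $D_0$ and $D_1$ acts on $V_\ell$ by an element of $\mathcal A_\ell$. In particular, any two such operators commute.*

*Proof.* Modulo $p$, the operator $D_0$ acts on the spaces $\Lambda_\ell$ by the distinct scalars $\eta^{-\ell}$. Its off-diagonal blocks of order $p^m$ can therefore be removed by conjugating with $1+p^mY$ for a suitable $Y\in\operatorname{End}\Lambda$. This does not change the diagonal blocks of order $p^m$. Doing so for $m=1,2,\dots$ produces $U$.

Suppose that an operator commutes with $U^{-1}D_0U$. The lowest Taylor coefficient of its $(\ell',\ell)$ block is annihilated by $\eta^{-\ell'}-\eta^{-\ell}$. So the off-diagonal blocks vanish, which proves (1).

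By (4.2), the two generators of $\mathcal A_\ell$ reduce modulo $\varepsilon$ to $\eta^{-\ell}H_1$ and $\eta^{-\ell}H_0$. Lemma 4.1 and Nakayama's lemma give $\mathcal A_\ell v_\ell=V_\ell$. An operator commuting with $\mathcal A_\ell$ is therefore determined by its value on $v_\ell$. As $\mathcal A_\ell$ is commutative, this proves (2) and the first part of (3). The last assertion follows because every element of $V$ is an $\varepsilon$-adically convergent sum of elements of the $V_\ell$. ∎

### 4.3 Proof of the transformations

By (4.1) and Proposition 4.2, we have $K_zK_{z'}=K_{z'}K_z$ on $V$. The form $\langle\,,\rangle$ is nondegenerate modulo $\varepsilon$, so an operator determines its kernel. Hence
$$I(x,z;y,z')=I(x,z';y,z)\tag{4.3}$$
as power series in $\varepsilon$, for every transcendental $\eta\in(0,1)$.

For fixed $x,y,z,z'$ on the tori, both sides are holomorphic in the bidisc $|\varepsilon|,|\eta|<1$. Therefore (4.3) holds throughout the bidisc.

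For $N=3$, this transposition and the evident symmetries generate $\mathfrak S_4$, which proves Theorem 2.1. For $N=4$, it is Theorem 2.3(1). Moreover,
$$S(d_2\otimes d_3,w,d_4)=\prod_{i=1}^4\prod_{\pm,\pm,\pm}\Gamma(c\,w_id_2^{\pm1}d_3^{\pm1}d_4^{\pm1})\tag{4.4}$$
is symmetric in $d_2,d_3,d_4$. Together with (4.3), this gives Theorem 2.3(2). ∎

## 5 Application to eigenfunction expansions

### 5.1 Completeness

In this subsection $0<\varepsilon,\eta<1$. The $K_z$ $(z\in\mathbb T_k)$ are Hilbert–Schmidt operators on $\mathcal H$ with $K_z^*=K_{z^{-1}}$. They commute by (4.3).

**Lemma 5.1.** *If $f\in\mathcal H$ and $K_zf=0$ for all $z\in\mathbb T_k$, then $f=0$.*

*Proof.* By analytic continuation, $K_zf=0$ whenever all $|cz_m|<1$. Take $z_1=r/c$ and $z_2=\dots=z_k=(c/r)^{1/(k-1)}$, with $r<1$ close to $1$. Then $cz_2\to(pq)^{1/2}$ as $r\to1$. We can write
$$S(x,w^{-1},z)=\frac{G_r(x,w)}{\prod_{i,j}(1-rx_i/w_j)},$$
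where $G_r$ is symmetric in $w$, and is real analytic and nonvanishing on $[r_0,1]\times\mathbb T_N\times\mathbb T_N$ for some $r_0<1$.

Let $d\sigma$ be the Weyl measure of $SU(N)$ on $\mathbb T_N$. Then $d\mu=\omega\,d\sigma$ with $\omega$ continuous and positive. The Cauchy formula gives
$$\frac{1-r^N}{\prod_{i,j}(1-rx_i/w_j)}=\sum_{\lambda_N=0}r^{\lambda_1+\dots+\lambda_N}s_\lambda(x)\overline{s_\lambda(w)}.$$
This is the kernel of an operator $E_r$ on the symmetric part of $L^2(d\sigma)$. It has norm at most $1$ and tends strongly to the identity as $r\to1$.

Expand $G_r(x,w)=\sum_\lambda G_{r,\lambda}(x)m_\lambda(w)$ in monomial symmetric functions. By analyticity, $\sum_\lambda\sup_{r,x}|G_{r,\lambda}(x)|<\infty$. Dominated convergence gives
$$0=(1-r^N)K_zf=\sum_\lambda G_{r,\lambda}\,E_r(m_\lambda\omega f)\longrightarrow G_1(x,x)\,\omega(x)f(x)$$
in $L^2$. Hence $f=0$. ∎

By the spectral theorem and Lemma 5.1, $\mathcal H$ is the orthogonal sum of finite-dimensional joint eigenspaces of the $K_z$. Each has an eigenvalue $\kappa(z)\not\equiv0$, and $\kappa(z^{-1})=\overline{\kappa(z)}$.

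The antiunitary involution $(Jf)(x)=\overline{f(x^{-1})}$ satisfies $JK_zJ=K_{z^{-1}}$, so it preserves these eigenspaces. We choose an orthonormal eigenbasis $\{\psi_m\}$ with $J\psi_m=\psi_m$. Then
$$\int S(x,y,z)\overline{\psi_m(y)}\,d\mu(y)=\kappa_m(z)\psi_m(x).\tag{5.1}$$
This proves Theorem 2.3(3). It also shows that $\psi_m$ is holomorphic for $|x_i|<1/c$.

### 5.2 Case of type $A_2$

We prove Theorem 2.2, assuming first that $0<\varepsilon,\eta<1$. The left side of (5.1) is symmetric in $x$ and $z$, so $\kappa_m=c_m\psi_m$ with $c_m\ne0$. Since $J$ fixes both $\kappa_m$ and $\psi_m$, the constant $c_m$ is real. Changing the sign of $\psi_m$ if necessary, we may assume $c_m>0$. This gives the expansion of $S$.

For $x\in\mathbb T_3$, the points $\tau_ix$ lie in the domain of holomorphy, because $1/\eta<1/c$. Integrate Proposition 3.2 against $\overline{\psi_m(z)}$ to obtain
$$(D_a\psi_m)(x)\,\psi_m(y)=\psi_m(x)\,(D_a\psi_m)(y).$$
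Thus $\psi_m$ is an eigenfunction of $D_a$. Since $S$ and $d\mu$ are symmetric in $\varepsilon$ and $\eta$, statement (3) follows.

If $G$ is a tree, Parseval's identity gives the formula for $I_G$ in (2). Tree integrals are continuous in the legs, so they are symmetric and independent of the shape of the tree. By analyticity this remains true for all $\varepsilon,\eta$ in the bidisc. A general $I_G$ is obtained from the integral for a spanning tree by contracting $g$ pairs of legs. This proves (1).

To finish (2), we may choose $G$ so that every internal edge is a loop or a bridge. By (5.1), the coefficient of $\psi_m(x)$ in $\int S(x,w,w^{-1})\,d\mu(w)$ is
$$c_m\int\psi_m(w)\psi_m(w^{-1})\,d\mu(w)=c_m.$$
Applying Parseval's identity along the bridges gives one factor $c_m$ for each of the $2g-2+n$ vertices. ∎

### 5.3 Case of type $A_3$

We prove Theorem 2.4 in the setting of Section 4. Since $D_0$ is symmetric and reduces to distinct scalars on the $V_\ell$, these submodules are mutually orthogonal. The form is unimodular on each $V_\ell$, and all elements of $\mathcal A_\ell$ are symmetric for it.

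By Proposition 4.2(2), there is a unique $A_\ell(x)\in\mathcal A_\ell$ with
$$\langle A_\ell(x)v_\ell,f\rangle=f(x)\qquad(f\in V_\ell).$$
It satisfies $D_{a,x}A_\ell(x)=D_aA_\ell(x)$. An element $M\in\mathcal A_\ell$ has the kernel $\langle MA_\ell(x)A_\ell(y)v_\ell,v_\ell\rangle$.

By (4.4), the element $A_\ell(d_1\otimes d_2)K_{d_3}$ of $\mathcal A_\ell$ is symmetric in $d_1,d_2,d_3$. Applying this twice, we get
$$A_\ell(d_1\otimes d_2)K_dK_e=A_\ell(d\otimes e)K_{d_1}K_{d_2}.\tag{5.2}$$

Let $\varphi$ denote the operation of taking the coefficient of $d_1^\ell d_2^\ell$. For $f\in\Lambda_\ell$, the number $\varphi(f(d_1\otimes d_2))$ is the coefficient of $x_1^\ell$ in $f$, that is, the coefficient of $P_{(\ell)}$. By the orthogonality of the $P_\lambda$, the element $B_\ell=\varphi(A_\ell(d_1\otimes d_2))$ is congruent to a nonzero scalar modulo $\varepsilon$. It is therefore invertible. Put $C_\ell=B_\ell^{-1}\varphi(K_{d_1}K_{d_2})$. Then (5.2) gives
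$$K_dK_e=C_\ell A_\ell(d\otimes e)\quad\text{on }V_\ell.\tag{5.3}$$

Modulo any power of $\varepsilon$, the kernel $S$ is a Laurent polynomial, so $K_d$ vanishes on all but finitely many $V_\ell$. Hence $C_\ell\to0$, and
$$T(x,y,z)=\sum_{\ell\ge0}\langle C_\ell A_\ell(x)A_\ell(y)A_\ell(z)v_\ell,v_\ell\rangle$$
converges in $\Lambda^{\otimes3}[[\varepsilon]]$. This series is symmetric and satisfies the difference equations. By (5.3), it restricts to $I(x,d;y,e)$ at $z=d\otimes e$. The operators with kernels $T(\cdot,\cdot,z)$ act on $V_\ell$ by $C_\ell A_\ell(z)$. They commute, which gives the symmetry in four variables.

Finally, let $T'$ be another solution. By Proposition 4.2(3), the operator with kernel $T'(\cdot,\cdot,z)$ acts on $V_\ell$ by some $M_\ell(z)\in\mathcal A_\ell$. The map sending $f\in V_\ell$ to the function $z\mapsto\langle M_\ell(z)v_\ell,f\rangle$ commutes with $D_0$ and $D_1$. So it is given by some $C'_\ell\in\mathcal A_\ell$, and $M_\ell(z)=C'_\ell A_\ell(z)$. Setting $z=d_1\otimes d_2$ and applying $\varphi$, we find $C'_\ell B_\ell=C_\ell B_\ell$. Hence $T'=T$. ∎

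## A Comparison with the gauge theory

The integral $I$ is the superconformal index of $SU(N)$ supersymmetric QCD with $Nk$ flavors and quark $R$-charge $2/N$. The flavor fugacities are restricted to $(SU(N)\times SU(k))^2$. The function $S$ is the contribution of one trifundamental chiral multipl't field, and $d\mu$ is that of the vector multiplet. The $I_G$ are the indices of the $SU(3)$ quiver theories obtained by gluing trifundamentals. Our theorems establish equalities of indices; they do not assert the equivalence of the quantum field theories.

The balancing condition can already be seen at order $pq$. For $N=3$, the baryons made of the first set of quarks contribute
$$\chi_{10}(x)+\chi_{10}(z)+\chi_8(x)\chi_8(z),$$
where $\chi_n$ is the character of the $SU(3)$ representation of dimension $n$. They occur at order $c^3$. The corresponding flavor currents contribute $-(\chi_8(x)+1)(\chi_8(z)+1)$ at order $pq$. Since $c^3=pq$, the mixed terms cancel. Adding the second set of quarks and the gaugino bilinear, the coefficient of $pq$ in $I$ is
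$$-1+\sum_{u\in\{x,y,z,z'\}}\bigl(\chi_{10}(u)-\chi_8(u)\bigr).$$
This is symmetric, as Theorem 2.1 requires. At trivial fugacities it equals $7$, the dimension of the conformal manifold considered in [10].
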